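\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcounter{comment}
\newcommand{\comment}{\medskip\refstepcounter{comment}\noindent\textbf{Comment \arabic{comment}.}~~}
\newcounter{example}
\newcommand{\example}{\medskip\refstepcounter{example}\noindent\textbf{Example \arabic{example}.}~~}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Perfect Equilibria and Exact Beliefs in\\ Infinite Extensive Form Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

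\begin{abstract}
Greinecker, Meier, and Podczeck obtain sequential equilibria in games with a continuum of actions as limits of approximately optimal behavior. They require signal densities that are integrably bounded and pointwise continuous in actions. We show that trembling-hand perfect equilibria exist as soon as dominated signal distributions are norm continuous in actions, and that norm continuity cannot be weakened. We then ask whether beliefs can make such equilibria exactly optimal. Ordinary beliefs cannot, even in compact continuous games with a single binary signal. But in every compact game with continuous payoffs and norm continuous signals, there are consistent, countably additive beliefs over private states of the players that make behavior exactly optimal at every possible information set. Ordinary perfect Bayesian equilibria therefore exist in such games whenever each signal includes independent private noise.
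\end{abstract}

\section{Introduction}

A sequential equilibrium in the sense of \citet{KW} comes with beliefs, and given these beliefs behavior is exactly optimal at every information set. When players choose from a continuum, the general existence theorems deliver less. \citet{MR} obtain approximate optimality, with beliefs and limit outcomes that are only finitely additive. \citet*{GMP}, henceforth GMP, obtain countably additive solutions in games with noisy signals. Their sequential equilibria are limits of approximately optimal strategy profiles, and their Theorem 1 asserts that such a limit exists if signals have densities that are integrably bounded and pointwise continuous in past actions. As they point out, their approach supplies no beliefs for which the limit is exactly optimal.

We first weaken the hypothesis of this theorem and strengthen its conclusion. Theorem \ref{perfect} only requires dominated signal distributions to be continuous in actions in the total variation norm. This admits uniform noise and random walks, which GMP exclude. It yields a trembling-hand perfect equilibrium, which is in particular sequential in their sense. The continuity condition is optimal: every monitoring technology that violates it gives rise to a game without a Nash equilibrium (Proposition \ref{sharp}).

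The theorem one would most like to have is the existence of an exactly optimal assessment, as in finite games. That statement is false, whatever notion of consistency one adopts.

\example\label{alarm} Bob secretly chooses $d\in\{0,1\}$, and Ann chooses $a\in[0,1]$. With probability $a$ an alarm goes off ($r=1$); otherwise $r=0$. Bob observes $r$ and chooses $b\in[0,1]$. Finally Ann, who has observed nothing, chooses $c\in\{0,1\}$. Payoffs are
\[u_A=rb-a^2-a(1-c)+1_{\{c=d\}},\qquad u_B=-r\Big(b-\frac{a+1-c}{2}\Big)^2-1_{\{c=d\}}.\]
Consider any Nash equilibrium. If $c$ were not uniformly distributed, Bob would take $d$ to be its less likely value. Ann would then always match $d$, since matching can give her $1$ and mismatching at most $1/4$. So $c$ is uniform. Let $\bar b$ be Bob's expected action after an alarm. Ann's best $a$ is $0$ when she plays $c=0$, and $\bar b/2$ when she plays $c=1$. If $\bar b>0$, an alarm reveals $(a,c)=(\bar b/2,1)$ and Bob answers $\bar b/4$, a contradiction. Hence $\bar b=0$, Ann plays $a=0$, and after $a=0$ she chooses $c$ uniformly. But then every belief about $a$ leads Bob to expect $a+1-c$ to be strictly positive, and so to choose $b>0$. No Nash equilibrium can be equipped with beliefs that make Bob's choice after the alarm optimal.\medskip

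What Bob needs to believe is that Ann chose $a=0$ \emph{intending} to play $c=1$. This is a limit of perfectly ordinary Bayesian beliefs, but it is not a belief about histories. Our main result, Theorem \ref{beliefs}, shows that for compact continuous games it is enough to let each player have a private state, which nobody else sees and which affects neither payoffs nor signals. Every perfect equilibrium outcome is then supported by countably additive beliefs that obey Bayes' rule, are limits of conditional distributions under full support strategies, and make behavior exactly optimal everywhere. In finite games this gives back the sequential equilibria of Kreps and Wilson. If the players' randomization devices are treated as part of their signals, as in \citet{Aumann}, we get an ordinary perfect Bayesian equilibrium in pure strategies (Corollary \ref{noise}). Further examples show that beliefs must be allowed to depend on one's own state, and that the result does not extend to noncompact signal spaces.

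The model, the use of strategic measures, and the fixed-point argument are taken from GMP, who build on \citet{MW}, \citet{Balder}, and \citet{Witsenhausen}. GMP also report that \citet{FM} obtain perfect and sequential equilibria under a related noise assumption when only countably many actions are available at each move. Our trembles follow \citet{Selten} and \citet{SS}. Norm continuity is the condition used by \citet{MP} for stochastic games with observed states. Consistency of beliefs in infinite signaling games is studied by \citet*{PJP}, and \citet*{KPS} develop the finitely additive alternative. The idea of restoring existence by enlarging a game until it contains the limits of approximate equilibria is due to \citet*{HRR}, who add public randomization, and \citet{Manelli}, who adds cheap talk; \citet{Duggan} uses public noise. Our enlargement is private, so it allows neither correlation nor communication. Beliefs over the private states of automata appear in \citet{PS}, and our state spaces are in the spirit of the compact type spaces of \citet{MZ}.

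Section \ref{env} describes the games and Section \ref{sm} the strategic measures. Section \ref{perf} treats perfect equilibria and Section \ref{bel} beliefs. Section \ref{app} gives an application, and Section \ref{disc} discusses the limits of the results. The longer proofs are in Section \ref{proofs}.

\section{The Environment}\label{env}

There are countably many players. In period $\tau=1,2,\ldots$, player $N(\tau)$ receives a signal in $S_\tau$ and then takes an action in $A_\tau$. Every player moves at least once. Nature draws $s_0\in S_0$ from $\nu$ before play starts, and we count $s_0$ among the signals. All these spaces are Polish. The space $\Delta(E)$ of Borel probability measures on $E$ carries the weak topology, and $\|\cdot\|$ is the total variation norm, so that the distance between two measures is the $L^1$ distance between their densities.

The \emph{histories} before $\tau$ form the space $H_\tau=S_0\times\prod_{t=1}^{\tau-1}(S_t\times A_t)$, and the signal $s_\tau$ is drawn from a Borel kernel $\sigma_\tau:H_\tau\to\Delta(S_\tau)$. Let $p(\tau)$ be the last period before $\tau$ in which $N(\tau)$ moved, with $p(\tau)=0$ if there is none. Let $Y_0$ be a single point and put
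\[X_\tau=Y_{p(\tau)}\times S_\tau,\qquad Y_\tau=X_\tau\times A_\tau .\]
Elements of $X_\tau$ are \emph{information sets}, and elements of $Y_\tau$ are \emph{private histories}. At $x\in X_\tau$, the available actions form a nonempty compact set $\A_\tau(x)\subseteq A_\tau$. Player $i$ has a payoff function $v_i$ on the space of infinite plays.

A \emph{strategy} gives, for each period in which the player moves, a Borel kernel $\beta_\tau:X_\tau\to\Delta(A_\tau)$ with $\beta_\tau(x)$ concentrated on $\A_\tau(x)$. It has \emph{full support} if always $\supp\beta_\tau(x)=\A_\tau(x)$. A profile $\beta$ induces a distribution $\PP_\beta$ over plays.

Call a map \emph{Carath\'eodory} if it is Borel and, for fixed signals, jointly continuous in the actions. We assume the following.
\begin{itemize}
\item[(A1)] Each $\A_\tau$ is Carath\'eodory for the Hausdorff metric. Each $v_i$ is bounded and Carath\'eodory.
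\item[(A2)] For each $\tau$ there is $\mu_\tau\in\Delta(S_\tau)$ with $\sigma_\tau(h)\ll\mu_\tau$ for all $h$. For fixed past signals, $\sigma_\tau$ is norm continuous in past actions.
\item[(A3)] For each $i$ and $\delta>0$, there is a bounded Carath\'eodory function of finitely many periods whose expectation is within $\delta$ of that of $v_i$ under every strategy profile.
\end{itemize}
A game is \emph{continuous} if all $S_\tau$, including $S_0$, and all $A_\tau$ are compact, all $\A_\tau$ and $v_i$ are continuous, and each $\sigma_\tau$ is norm continuous on $H_\tau$. Such a game satisfies (A1)--(A3): take $\mu_\tau=\sum_k2^{-k}\sigma_\tau(h_k)$ for a dense sequence $\langle h_k\rangle$, and use the uniform continuity of $v_i$.

\comment GMP assume (A1), and in place of (A2) they assume densities $g_\tau(h,s)$ that are continuous in the actions for each $s$ and lie below one $\mu_\tau$-integrable function. This implies (A2) by dominated convergence. The converse fails in standard models. Translation is continuous in $L^1$, so (A2) holds for a signal equal to a Carath\'eodory function of the history plus independent noise with \emph{any} Lebesgue density. If the signal is $a\in[0,1]$ plus uniform noise, no choice of $\mu_\tau$ gives densities that are continuous in $a$. If signals follow a Gaussian random walk, no choice gives an integrable bound.

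\comment Assumption (A3) is the conclusion of GMP's Lemma 3, where it is stated as a consequence of their other assumptions. It does not follow from them when payoffs depend on infinitely many signals. Let Ann and Bob alternate in choosing $0$ or $1$, and let each signal repeat the player's own previous action, the first signal being $0$. A player's number is the first period in which that player's signal is $1$, or zero if there is no such period. The larger number wins a unit prize, and ties split it. Payoffs depend on signals alone, so all of GMP's assumptions hold. But this is the game of \citet{Wald}: against any strategy one can win with probability close to one. There is no $\epsilon$-equilibrium for $\epsilon<1/2$, and hence no sequential equilibrium. So some condition like (A3) must be added to their theorem. Our class contains all of their games for which their Lemma 3 holds.

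\section{Strategic Measures}\label{sm}

The \emph{strategic measure} of a strategy of player $i$ is the distribution on $\prod_{N(\tau)=i}(S_\tau\times A_\tau)$ that results when she follows the strategy and each signal is drawn independently of the past from $\mu_\tau$. Let $M_i$ be the set of her strategic measures and $M=\prod_iM_i$. Our first lemma provides trembles that preserve compactness. For $\eta=0$, its second part is Lemma 1 of GMP.

\begin{lemma}\label{compact}
There is a full support profile $\lambda$ whose kernels $\lambda_\tau$ are Carath\'eodory. For any numbers $\eta_\tau\in[0,1]$, the set $M_i(\eta)$ of strategic measures of those strategies of $i$ with $\beta_\tau(x)\geq\eta_\tau\lambda_\tau(x)$ for all $\tau$ and $x$ is nonempty, convex, and compact.
\end{lemma}

The next lemma is where we dispense with well-behaved densities. We replace each signal by a finite coarsening, and show that the error is small uniformly over all strategy profiles.

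\begin{lemma}\label{payoff}
The distribution $\PP_\beta$ depends only on the profile $m\in M$ of strategic measures of $\beta$. The expectation of each $v_i$, and of each bounded Carath\'eodory function of finitely many periods, is continuous on $M$ and affine in each $m_j$.
\end{lemma}

GMP call a Borel set $F\subseteq X_\tau$ \emph{strategically relevant} if it has positive probability under some profile and its sections for fixed signals are open. Their Lemma 7 remains true under (A2).

\begin{lemma}\label{relevant}
Every strategically relevant set has positive probability under every full support profile.
\end{lemma}

\section{Perfect Equilibrium}\label{perf}

Let $F\subseteq X_\tau$ be Borel with $\PP_\beta(F)>0$. The profile $\beta$ is \emph{$\epsilon$-optimal at $F$} if player $N(\tau)$ cannot raise her conditional expected payoff given $F$ by more than $\epsilon$ by changing her strategy from period $\tau$ on. Following \citet{MR}, $\beta$ is a \emph{conditional $\epsilon$-equilibrium} if this holds for all $\tau$ and all such $F$.

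A point $m\in M$ is a \emph{sequential equilibrium in the sense of GMP} if it is the limit of the strategic measures of profiles $\beta^n$ that reach every strategically relevant set with positive probability and are $\epsilon_n$-optimal at each such set, where $\epsilon_n\to0$.\footnote{GMP describe deviations as strategic measures with an unchanged marginal on the periods before $\tau$. By disintegration, these are exactly the strategic measures of strategies that are unchanged before $\tau$.} We call $m$ a \emph{full support limit} if the $\beta^n$ can be taken to be full support conditional $\epsilon_n$-equilibria.

A \emph{perturbed game} is given by a full support profile $\lambda$ and numbers $\eta_\tau\in(0,1)$. In it, players are confined to strategies with $\beta_\tau\geq\eta_\tau\lambda_\tau$. Its \emph{size} is $\sum_\tau b_{N(\tau)}\eta_\tau$, where $b_i=1+\sup v_i-\inf v_i$. A \emph{perfect equilibrium} is a limit in $M$ of Nash equilibria of perturbed games whose sizes tend to zero. For finite games, this is the extensive form notion of \citet{Selten}, expressed in strategic measures.

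\begin{theorem}\label{perfect}
Under \textup{(A1)--(A3)}, a perfect equilibrium exists. Every perfect equilibrium is a full support limit. Every full support limit is a Nash equilibrium and a sequential equilibrium in the sense of GMP.
\end{theorem}

\begin{proof}
Take $\lambda$ from Lemma \ref{compact} and $\eta^n_\tau=2^{-\tau}/(nb_{N(\tau)})$. The perturbed game has size $1/n$. The set $\prod_iM_i(\eta^n)$ is nonempty, compact, and convex, and it embeds affinely in $\mathbb{R}^{\mathbb{N}}$. By Lemma \ref{payoff} and the Kakutani--Fan--Glicksberg theorem, the perturbed game has a Nash equilibrium. Since $M$ is compact and metrizable, a subsequence of these equilibria converges.

Next, let $\beta$ be a Nash equilibrium of a perturbed game of size $\epsilon$. It has full support. Fix $F\subseteq X_\tau$ with positive probability, and let $\gamma$ be a strategy of $i=N(\tau)$ that agrees with $\beta$ before $\tau$. Let $\gamma'$ use $(1-\eta_t)\gamma_t+\eta_t\lambda_t$ in periods $t\geq\tau$ if $x_\tau\in F$, and follow $\beta$ otherwise. This strategy is allowed in the perturbed game, so it does not raise the conditional payoff given $F$. Given $F$, the plays under $\gamma$ and $\gamma'$ can be coupled to differ with probability at most $\sum_{N(t)=i}\eta_t$. Thus $\gamma$ gains at most $\epsilon$, and $\beta$ is a conditional $\epsilon$-equilibrium.

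Finally, a full support limit is sequential by Lemma \ref{relevant}. Taking $F=X_\tau$ at a player's first move shows that a conditional $\epsilon$-equilibrium is an $\epsilon$-Nash equilibrium. So the limit is a Nash equilibrium by Lemma \ref{payoff}.
\end{proof}

Perfection is strictly stronger than sequential rationality even in finite games. In infinite games, the full support requirement by itself excludes some threats that GMP's definition allows.

\example Bob chooses $a\in[0,1]$ at cost $a$. Ann, without seeing $a$, stays out ($e=0$) or enters ($e=1$). Bob hears an alarm with probability $\max\{a,e\}$, and then decides whether to fight at cost $1$. Ann gets $0$ if she stays out. If she enters, she gets $-1$ if Bob fights and $1$ otherwise. All later periods belong to a dummy player.

Let Ann stay out for sure. Let Bob choose $a=0$ with probability $1-1/n$ and uniformly otherwise, and let him fight exactly when $a=0$ and he hears the alarm. Bob's own trembles reach every strategically relevant set, and for $n\geq2$ the profile is $1/n$-optimal at each. So in the limit we have a sequential equilibrium in the sense of GMP, in which a threat that is never credible keeps Ann out. In a full support conditional $\epsilon$-equilibrium, Bob fights an entrant with probability at most $\epsilon$. Hence Ann enters in every full support limit.\medskip

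We now show that the continuity in (A2) cannot be relaxed. A \emph{monitoring technology} is a Borel kernel $\kappa:E\to\Delta(S)$ between Polish spaces. A game satisfying (A1) and (A3) is \emph{monitored by $\kappa$} if every nontrivial signal after period $0$ is drawn from $\kappa(\xi_\tau(h))$ for some Carath\'eodory map $\xi_\tau:H_\tau\to E$. The argument below adapts Example 1 of GMP.

\begin{proposition}\label{sharp}
If $\kappa$ is norm continuous, Theorem \ref{perfect} applies to every game monitored by $\kappa$. Otherwise, some one-player game monitored by $\kappa$ has no Nash equilibrium.
\end{proposition}

\begin{proof}
A norm continuous $\kappa$ is dominated by $\sum_k2^{-k}\kappa(e_k)$ for any dense sequence $\langle e_k\rangle$, so (A2) holds. If $\kappa$ is not norm continuous, there are $e_n\to e_0$ with $d_n=\frac12\|\kappa(e_n)-\kappa(e_0)\|\to d>0$. Nature secretly tosses a fair coin, and Ann chooses $a\in\{0,1,1/2,1/3,\ldots\}$. Her signal is drawn from $\kappa(e_n)$ if the coin shows heads and $a=1/n$, and from $\kappa(e_0)$ otherwise. She then guesses the coin, and gets $1$ if she is right and $-1$ if she is wrong. She also pays a cost, which is $d_n-d+1/n$ at $a=1/n$ and $0$ at $a=0$, and is therefore continuous. With optimal guessing, $a=1/n$ yields $d-1/n$ and $a=0$ yields $0$. The supremum $d$ is not attained.
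\end{proof}

\section{Sequential Equilibrium with Beliefs}\label{bel}

Except in Example \ref{lemons}, the games in this section are continuous. A history, with or without the current signal, or an information set is \emph{possible} if it lies in the support of its distribution under a full support profile. We write $X^*_\tau$ for the set of possible information sets. Possible histories are obtained recursively: start from $\supp\nu$, append the signals in $\supp\sigma_\tau(h)$, take the closure, and append any available action (see fact (S) in Section \ref{proofs}). So they do not depend on the profile. From a possible history, play almost surely remains possible whatever the players do. In a finite game, we have merely discarded chance moves of probability zero.

An \emph{assessment with private states} consists of the following objects for each $\tau\geq1$. We let $W_0$ be a single point, the state of a player who has not yet moved.
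\begin{enumerate}
\item \emph{States.} There are compact metric spaces $Z_\tau$ and $W_\tau$ of states before and after the move. There is a continuous map $z\mapsto x(z)$ from $Z_\tau$ \emph{onto} $X_\tau^*$, and a continuous map $w\mapsto(z(w),a(w))$ from $W_\tau$ \emph{onto} $\{(z,a)\mid z\in Z_\tau,\ a\in\A_\tau(x(z))\}$. Put $y(w)=(x(z(w)),a(w))$.
\item \emph{Behavior.} A player in state $w\in W_{p(\tau)}$ who receives a signal $s$ with $(y(w),s)\in X^*_\tau$ draws a state $z$ with $x(z)=(y(w),s)$ from a Borel kernel $k_\tau(w,s)$. She then draws a state $w'$ with $z(w')=z$ from a Borel kernel $\alpha_\tau(z)$, and plays $a(w')$.
\item \emph{Beliefs.} Let $D(\tau)$ consist of $0$ and the periods in which the other players last moved before $\tau$. A point $\omega$ of $\Omega_\tau=S_0\times\prod_{t\in D(\tau)}W_t$ lists nature's move and the others' states. Beliefs are a Borel kernel $\pi_\tau:Z_\tau\to\Delta(\Omega_\tau)$. For $\pi_\tau(z)$-almost every $\omega$, the history and current signal determined by $\omega$ and $x(z)$ are possible.
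\end{enumerate}
An ordinary assessment is the special case in which all the maps in the first item are bijections. In general, states are drawn privately and independently, so each player's behavior is just a randomized strategy of the original game.

For $w\in W_\tau$, let $\PP_w$ be the distribution over plays and states obtained by drawing $\omega$ from $\pi_\tau(z(w))$ and letting everybody continue according to $k$ and $\alpha$. For $w\in W_0$, start from $\nu$ instead. For $z\in Z_\tau$, let $\PP_z=\int\PP_w\,\alpha_\tau(z)(\dd w)$. The assessment is a \emph{sequential equilibrium with private states} if the following conditions hold.
\begin{itemize}
\item[(R)] \emph{Sequential rationality.} For every $\tau$ and every $z\in Z_\tau$, given the belief $\pi_\tau(z)$ and the behavior of the others, no continuation strategy from $x(z)$ gives player $N(\tau)$ a higher expected payoff than $\PP_z$.
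\item[(B)] \emph{Bayes' rule.} For every $\tau$ and every $w\in W_{p(\tau)}$, under $\PP_w$ the kernel $\pi_\tau$ is a conditional distribution of $\omega_\tau$ given $z_\tau$.
\item[(C)] \emph{Consistency.} There is one sequence $\langle\beta^n\rangle$ of full support profiles with the following property. For every $\tau$ and $z\in Z_\tau$, there are Borel sets $F^n\subseteq X_\tau$ of positive probability such that $\PP_{\beta^n}(\cdot\mid F^n)$ converges weakly to the distribution over plays under $\PP_z$. The same holds for every $t\geq0$ and $w\in W_t$, with sets in $Y_t$.
\end{itemize}
Because the maps on states are onto, (R) covers every possible information set, however it is reached, and (B) also applies after a player's own deviations.

\comment In a finite game, (C) forces the conditional probability of $x(z)$ given $F^n$ to tend to one. So the behavior under $\beta^n$ and the Bayesian beliefs converge at each possible information set, and the distributions over plays under $\PP_z$ and $\PP_w$ are those of the limit assessment. That assessment is consistent in the sense of Kreps and Wilson, and by (R) it has no profitable one-shot deviation. It is therefore a sequential equilibrium \citep*{HJS}. Conversely, every sequential equilibrium satisfies (R), (B), and (C). Private states thus add nothing in finite games.

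\begin{theorem}\label{beliefs}
In a continuous game, every full support limit $m$ has the same distribution over plays as some sequential equilibrium with private states. Condition \textup{(C)} holds along a subsequence of any sequence of full support conditional $\epsilon_n$-equilibria, $\epsilon_n\to0$, that converges to $m$. In particular, every continuous game has a sequential equilibrium with private states.
\end{theorem}

The proof identifies an information set in the $n$th approximating profile with the list of everything the player believes and plans there, including her beliefs about the corresponding lists of the others. States are limits of such lists. Norm continuity makes the law of motion of the states continuous. This is what allows optimality and Bayes' rule to pass to the limit without any correlation between players.

States can be absorbed into the signals. In the \emph{noisy extension} of a game, the player who moves in period $\tau$ also observes a number $u_\tau$, uniform on $[0,1]$ and independent of the past and of $s_\tau$. Neither payoffs, nor available actions, nor later signals depend on $u_\tau$.

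\begin{corollary}\label{noise}
The noisy extension of a continuous game has a pure strategy profile and an ordinary Borel system of beliefs with the following properties. Each player's strategy is optimal at every possible information set. After each possible information set and each available action, her beliefs at her next move are almost surely obtained by Bayes' rule, and her first beliefs are so obtained from the prior. The distribution over plays of the original game can be taken to be that of any full support limit.
\end{corollary}

Example \ref{alarm} shows that beliefs have to be \emph{about} the states of the others. They also have to depend on a player's \emph{own} state, even if each of two players moves only once.

\example\label{random} Nature secretly draws $\theta\in\{-1,1\}$ uniformly. Ann can \emph{quit}, \emph{audit} (level $0$), or place a \emph{bet} of level $k\geq1$, which is a function $\chi:\{-1,1\}^k\to\{-1,1\}$. Her action space is the one-point compactification of the discrete set of audit and bets, with quitting as the point at infinity. After an action of level $k$, with probability $2^{-k}$ Bob sees a uniform draw from $\{s\in\{-1,1\}^{\mathbb{N}}\mid s_{k+1}=\theta\}$. In all other cases he sees nothing. He chooses $b\in[-1,1]$ and gets $-(b-\theta)^2$. Ann gets $0$ if Bob sees nothing. Otherwise, she gets $1/5-b^2$ from the audit and $2^{-k}b\,\chi(s_1,\ldots,s_k)$ from a bet. This game is continuous, and it also belongs to GMP's class. Expectations below refer to the uniform distribution of $s$.

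Suppose that Ann does not always quit in some Nash equilibrium. Let $q_k$ be the probability of level $k$ given that Bob sees a sequence. Bob then plays $b=\sum_kq_ks_{k+1}$ almost surely. The best bet of level $k$ yields $4^{-k}e_k$, where
\[e_k=\E\Big|\sum_{j<k}q_js_{j+1}\Big|,\qquad \max_{j<k}q_j\leq e_k\leq1 .\]
So Ann's equilibrium payoff $V$ is positive, $q_j\leq4^{j+1}V$ for all $j$, and there is a highest level $K$ in use. If $K\geq1$, then $4^KV=e_K\leq1$, and hence $\sum_{j\leq K-2}q_j\leq1/3$. Thus $\E b^2=\sum_jq_j^2\geq2/9>1/5$, and this holds trivially if $K=0$. The audit is therefore not used. But then the lowest level $k$ in use has $e_k=0$, contradicting $V>0$.

So Ann quits in every Nash equilibrium. To deter all bets, Bob's mean action must be $0$ at almost every $s$. To deter the audit, he needs $\E b^2\geq1/5$. He must therefore randomize on a set of signals of positive measure. Yet for every belief he has a unique best action.\medskip

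Finally, Theorem \ref{beliefs} does not extend to all games covered by Theorem \ref{perfect}. The obstacle is the unraveling argument of \citet{Akerlof}.

\example\label{lemons} Ann's signal is $\theta\in\{1,2,\ldots\}$, drawn with probability $2^{-\theta}$. She stays out and gets $0$, or she enters. Bob sees entry and chooses $b\in[0,1]$. Then Ann gets $b-2/\theta$ and Bob gets $-(b-1/\theta)^2$. Let $\bar b$ be Bob's mean action in a Nash equilibrium. If entry had positive probability, we would have $0<\bar b=\E[1/\theta\mid\text{entry}]\leq\bar b/2$. So no type enters, which requires $\bar b=0$. But every countably additive belief makes Bob choose $b>0$, with or without private states.

\section{Application: Duopoly with Arbitrary Noise}\label{app}

GMP use their solution to establish a first mover advantage in the duopoly of \citet{Maggi}, with continuous signal densities. Exact beliefs give a short argument for arbitrary additive noise with a density and bounded support, together with a rate.

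Two firms choose quantities in $[0,\bar q]$. A firm producing $q$ against $q'$ earns $\Pi(q,q')$, where $\Pi$ is twice continuously differentiable and $\Pi_{11}<\Pi_{12}<0$. The best response function $R$ is then nonincreasing and $1$-Lipschitz. The follower observes the leader's quantity plus noise with any density on $[-\delta,\delta]$. This is a continuous game, so Theorem \ref{beliefs} applies.

\begin{proposition}
In every sequential equilibrium with private states, the leader earns at least $\max_q\Pi(q,R(q))-2\delta\max|\Pi_2|$.
\end{proposition}

\begin{proof}
If the leader plays $q$, the signal is within $\delta$ of $q$. Since beliefs are concentrated on possible histories, the follower is sure that the leader's quantity is within $2\delta$ of $q$. By strict concavity, a best response to a belief on an interval $[l,u]$ lies in $[R(u),R(l)]$. The follower's quantity is thus within $2\delta$ of $R(q)$. Now apply (R) at the leader's move.
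\end{proof}

\section{Discussion}\label{disc}

Theorem \ref{perfect} applies to a larger class of games than Theorem \ref{beliefs}, and Example \ref{lemons} shows that some such gap is unavoidable with countably additive beliefs. For continuous games the only informational assumption is norm continuity, which Proposition \ref{sharp} shows to be necessary.

Condition (C) conditions on events that concentrate near an information set, and these events may depend on the state. One might prefer pointwise convergence of Bayesian beliefs at each information set. But such a limit depends on the information set alone, so Example \ref{random} rules it out.

Like GMP, we do not cover perfectly observed choices from a continuum, or atomless signals that several players observe exactly. The domination in (A2) cannot simply be dropped, because Bayesian games may then have no equilibrium \citep{Simon,Hellman}. We do not claim that it is the weakest assumption of its kind.

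\section{Proofs}\label{proofs}

We use the following standard facts. The first two are recorded as Lemmas 9 and 10 in GMP; see also \citet{Balder}.
\begin{itemize}
\item[(L)] (Scorza Dragoni.) Given a Carath\'eodory map into a Polish space and a distribution of the signals, there is a compact set of signals, of probability arbitrarily close to one, over which the map is jointly continuous.
\item[(Y)] The integral of a bounded Carath\'eodory function is weakly continuous on any set of probability measures with a common marginal on the signals.
\item[(S)] Let $\rho$ be a probability measure and $\kappa$ a kernel, on compact metric spaces, with $\supp\kappa(e)=\Phi(e)$ for $\rho$-almost all $e$. If $\Phi$ is lower hemicontinuous, the support of the joint distribution is the closure of the graph of $\Phi$ over $\supp\rho$.
\end{itemize}
For (S), note that $\{e\mid\Phi(e)\cap O\neq\emptyset\}$ is open whenever $O$ is. We also use that a kernel can be disintegrated in a jointly Borel way \citep[Proposition 7.27]{BS}, and that a continuous surjection between compact metric spaces has a Borel right inverse.

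\begin{proof}[Proof of Lemma \ref{compact}]
Embed $\Delta(A_\tau)$ affinely and homeomorphically in $\ell^2$ by a countable family of test functions. On the metric space of nonempty compact sets $K\subseteq A_\tau$, the correspondence $K\mapsto\Delta(K)$ is lower hemicontinuous with compact convex values. By \citet[Lemma 5.2]{Michael}, such a correspondence into a separable Banach space has continuous selections $\Lambda_1,\Lambda_2,\ldots$ that are dense in each value. Then $\lambda_\tau(x)=\sum_k2^{-k}\Lambda_k(\A_\tau(x))$ is Carath\'eodory and has support $\A_\tau(x)$.

The set $M_i(\eta)$ contains the strategic measure of $\lambda$. A probability measure $m$ belongs to it if and only if, for each period $\tau$ of player $i$:
\begin{itemize}
\item[(i)] $s_\tau$ has distribution $\mu_\tau$ and is independent of $y_{p(\tau)}$;
\item[(ii)] $\int\min\{1,\dist(a_\tau,\A_\tau(x_\tau))\}\,\dd m=0$;
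\item[(iii)] $\int f(x_\tau,a_\tau)\,\dd m\geq\eta_\tau\iint f(x_\tau,a)\,\lambda_\tau(x_\tau)(\dd a)\,\dd m$ for all bounded continuous $f\geq0$.
\end{itemize}
For sufficiency, disintegrate $m$ and use $\lambda_\tau$ on the null set where a constraint fails. These conditions define a convex set. Condition (i) is closed and fixes the marginal on the signals, so (ii) and (iii) are closed by (Y).

It remains to prove tightness. Suppose that the marginals on $Y_{p(\tau)}$ are uniformly tight. Then so are those on $X_\tau$. By (L), there is a compact subset of $X_\tau$, of uniformly high probability, on which $\A_\tau$ is continuous. The graph of $\A_\tau$ over this set is compact, so the marginals on $Y_\tau$ are uniformly tight. Induction and Prokhorov's theorem complete the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{payoff}]
We claim that for all $T$ and $\delta>0$, there are signal kernels $\sigma'_1,\ldots,\sigma'_T$ with bounded Carath\'eodory $\mu_t$-densities $g'_t$ such that using them changes the distribution of the first $T$ periods by at most $\delta$ in norm, for every strategy profile.

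The case $T=0$ is trivial. Suppose that $\sigma'_1,\ldots,\sigma'_{T-1}$ achieve $\delta/2$, and let $B$ bound the product of their densities. Take increasingly fine finite partitions $\mathcal{P}_l$ that generate the Borel sets of $S_T$. Let $\sigma^l(h)$ have density $\sigma_T(h)(C)/\mu_T(C)$ on each cell $C\in\mathcal{P}_l$ of positive measure, and density $0$ elsewhere. This density is bounded and Carath\'eodory.

For $s=(s_0,\ldots,s_{T-1})$, the feasible action histories form a compact set $K(s)$, by (A1) and induction. Put
\[r_l(s)=\sup_{a\in K(s)}\|\sigma^l(s,a)-\sigma_T(s,a)\|\leq2 .\]
This function is universally measurable, being the supremum of a Borel function over the sections of a Borel set. By (A2), the densities of the measures $\sigma_T(s,a)$, $a\in K(s)$, form a compact subset of $L^1(\mu_T)$. The conditional expectations given $\mathcal{P}_l$ are contractions that converge pointwise to the identity on $L^1(\mu_T)$, so they converge uniformly on this set. Thus $r_l(s)\to0$ for every $s$. With $\sigma'_T=\sigma^l$, the total error under any profile is at most
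\[\delta/2+B\int r_l\,\dd(\nu\otimes\mu_1\otimes\cdots\otimes\mu_{T-1}),\]
which is below $\delta$ for large $l$. This proves the claim.

With the modified signals, a bounded Borel function $f$ of the first $T$ periods has expectation
\[\int f\,g'_1\cdots g'_T\ \dd\Big(\nu\otimes\bigotimes_im_i\Big).\]
Only finitely many players enter this expression. It depends only on $m$ and is affine in each $m_i$. If $f$ is Carath\'eodory, it is continuous by (Y) and the continuity of products of measures. These properties survive the uniform limit $\delta\to0$. In particular, $m$ determines $\PP_\beta$. One more uniform limit, using (A3), gives the statement for $v_i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{relevant}]
Call a Borel set \emph{good} if its sections for fixed signals are open. If $G\subseteq H_t\times S_t$ is good, so is $G'=\{h\mid\sigma_t(h)(G_h)>0\}$. Indeed, if $h_l\to h$ with the signals fixed, then $G_h\subseteq\liminf G_{h_l}$, and (A2) and Fatou's lemma give
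\[\liminf\sigma_t(h_l)(G_{h_l})=\liminf\sigma_t(h)(G_{h_l})\geq\sigma_t(h)(G_h).\]
Under any profile, $G$ has positive probability exactly when $G'$ does.

If $G\subseteq H_t\times S_t\times A_t$ is good, let $G''$ be the set of $(h,s)$ at which some available action leads into $G$. It is Borel, since it equals $\{(h,s)\mid\lambda_t(x_t)(G_{h,s})>0\}$, and it is good by lower hemicontinuity. If $G$ has positive probability, so does $G''$. Under a full support profile the converse holds too.

Applying these two operations alternately to a strategically relevant set $F$ ends in a subset of $S_0$. This subset has positive $\nu$-measure, because some profile reaches $F$. By the converse implications, every full support profile reaches $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{beliefs}]
Let $\beta^n$ be full support conditional $\epsilon_n$-equilibria converging to $m$, with $\epsilon_n\to0$, and write $\PP^n=\PP_{\beta^n}$. Let $\pi^n_\tau(x)$ be a regular conditional distribution under $\PP^n$ of $(s_0,(y_t)_{t\in D(\tau)})$ given $x_\tau=x$.

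\medskip\noindent\emph{Step 1: Compactification.} We construct families $\mathcal{F}_\tau$ and $\mathcal{G}_t$ of bounded Borel functions on $\mathbb{N}\times X_\tau$ and $\mathbb{N}\times Y_t$, for $\tau\geq1$ and $t\geq0$. Fix countable dense subsets of $C(X_\tau)$, $C(Y_t)$, and $C(S_0)$, each containing $1$. Take the smallest families that contain the first two of these, are closed under products, and are closed under the following operations:
\begin{align*}
f\in\mathcal{F}_\tau&\quad\text{gives}\quad (n,x,a)\mapsto f(n,x)&&\text{in }\mathcal{G}_\tau,\\
\phi\in\mathcal{G}_\tau&\quad\text{gives}\quad (n,x)\mapsto\textstyle\int\phi(n,x,a)\,\beta^n_\tau(x)(\dd a)&&\text{in }\mathcal{F}_\tau,\\
f\in\mathcal{F}_\tau&\quad\text{gives}\quad (n,y)\mapsto\textstyle\int f(n,y,s)\,\mu_\tau(\dd s)&&\text{in }\mathcal{G}_{p(\tau)},\\
\phi_t\in\mathcal{G}_t,\ t\in D(\tau),&\quad\text{give}\quad (n,x)\mapsto\textstyle\int c(s_0)\prod_t\phi_t(n,y_t)\,\dd\pi^n_\tau(x)&&\text{in }\mathcal{F}_\tau.
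\end{align*}
Here $c$ runs through the chosen subset of $C(S_0)$. All these families are countable. Put $e^n(x)=(f(n,x))_{f\in\mathcal{F}_\tau}$ and $e^n(y)=(\phi(n,y))_{\phi\in\mathcal{G}_t}$. Let $\bar Z_\tau$ and $\bar W_t$ be the closures of the sets of all such points. They are compact and metrizable. Define $\bar\Omega_\tau$ accordingly.

The coordinates we included give continuous maps $x(\cdot)$, $y(\cdot)$, $z(\cdot)$, and $a(\cdot)$ on these spaces, with the obvious values at the points $e^n(x)$ and $e^n(y)$. By the Stone--Weierstrass theorem, linear combinations of coordinates are dense in $C(\bar Z_\tau)$ and $C(\bar W_t)$, and linear combinations of the products in the last operation are dense in $C(\bar\Omega_\tau)$. The last three operations say that the integral of each such test function is again a coordinate. Hence there are weakly continuous kernels
\[\bar\alpha_\tau:\bar Z_\tau\to\Delta(\bar W_\tau),\qquad \bar k_\tau:\bar W_{p(\tau)}\to\Delta(\bar Z_\tau),\qquad \bar\pi_\tau:\bar Z_\tau\to\Delta(\bar\Omega_\tau),\]
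whose values at $e^n(x)$ or $e^n(y)$ are the images under $e^n$ of $\delta_x\otimes\beta^n_\tau(x)$, $\delta_y\otimes\mu_\tau$, and $\pi^n_\tau(x)$, respectively. By continuity, $\bar\alpha_\tau(z)$ is concentrated on $\{w\mid z(w)=z\}$. Likewise, under $\bar k_\tau(w)$ we have $x(z)=(y(w),s(z))$, where the signal $s(z)$ has distribution $\mu_\tau$.

\medskip\noindent\emph{Step 2: The law of motion is continuous.} The \emph{position} at the end of period $\tau\geq1$ is $(\omega_\tau,w_\tau)\in\bar\Omega_\tau\times\bar W_\tau$; at the end of period $0$ it is $(s_0,w_0)$. The position at the end of period $\tau-1$ determines, continuously, a history $h\in H_\tau$ and the state $w\in\bar W_{p(\tau)}$ of the next player. Let $g(h,\cdot)$ be the $\mu_\tau$-density of $\sigma_\tau(h)$. Draw $z_\tau$ from
\[g(h,s(z))\,\bar k_\tau(w)(\dd z),\]
and then draw $w_\tau$ from $\bar\alpha_\tau(z_\tau)$. This defines a Markov chain of positions.

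Its transitions are weakly continuous. To see this, let $(h_l,w_l)\to(h,w)$, let $f\in C(\bar Z_\tau)$ with $|f|\leq1$, and let $g'\in C(S_\tau)$. Since every $\bar k_\tau(w_l)$ has signal marginal $\mu_\tau$, the expectations of $f(z_\tau)$ at $(h_l,w_l)$ and at $(h,w)$ differ by at most
\[\|\sigma_\tau(h_l)-\sigma_\tau(h)\|+2\|g(h,\cdot)-g'\|_{L^1(\mu_\tau)}+\Big|\int f(z)g'(s(z))\,\big(\bar k_\tau(w_l)-\bar k_\tau(w)\big)(\dd z)\Big| .\]
The first and third terms tend to zero, and the second can be made arbitrarily small.

For $w\in\bar W_t$, let $\bar\PP_w$ be the distribution of the chain started from $\bar\pi_t(z(w))\otimes\delta_w$, or from $\nu\otimes\delta_w$ if $t=0$. It is weakly continuous in $w$, and the play is a continuous function of the path. So, for $t\geq1$,
\[Q(w)=\bar\E_w\,v_{N(t)}\qquad\text{and}\qquad V(z)=\int Q\,\dd\bar\alpha_t(z)\]
are continuous. Under $\PP^n$, the action $a_t$ is independent of the history given $x_t$. Therefore $y\mapsto\bar\PP_{e^n(y)}$ is a conditional distribution, given $y_t=y$, of the positions from $t$ on that are obtained by applying $e^n$ to the play.

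\medskip\noindent\emph{Step 3: Limit states.} Let $Z^n_\tau$ and $W^n_t$ be the supports of the distributions of $e^n(x_\tau)$ and $e^n(y_t)$ under $\PP^n$. Pass to a subsequence along which all of them converge in the Hausdorff metric, and call the limits $Z_\tau$ and $W_t$. The set $W_0$ is a single point.

We have $x(Z^n_\tau)=X^*_\tau$. By full support and (S), the map $w\mapsto(z(w),a(w))$ sends $W^n_\tau$ onto $\{(z,a)\mid z\in Z^n_\tau,\ a\in\A_\tau(x(z))\}$. Since $\A_\tau$ is continuous, both statements pass to the limit. So the maps on states are onto, as required.

Suppose that continuous functions $\psi_n$ on $\bar W_t$ converge uniformly to $\psi$, and that $\psi_n(e^n(y_t))\leq0$ holds $\PP^n$-almost surely. Then $\psi_n\leq0$ on $W^n_t$, and so $\psi\leq0$ on $W_t$. The same holds for $Z_\tau$. We apply this principle three times.

(a) \emph{For $w\in W_t$, under $\bar\PP_w$ almost surely all states lie in the sets $Z_\tau$ and $W_\tau$, and all histories are possible. For $z\in Z_\tau$, the measure $\bar\alpha_\tau(z)$ is concentrated on $W_\tau$.} Take $\psi_n(w)=\bar\E_w\dist(z_\tau,Z^n_\tau)$. Argue in the same way for every other state, including those in the initial position, for the distance to the set of possible histories, and for $\int\dist(w,W^n_\tau)\,\bar\alpha_\tau(z)(\dd w)$.

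(b) \emph{For $w\in W_{p(\tau)}$, under $\bar\PP_w$ the kernel $\bar\pi_\tau$ is a conditional distribution of $\omega_\tau$ given $z_\tau$.} For $f\in C(\bar Z_\tau)$ and $\phi\in C(\bar\Omega_\tau)$, the function
\[w\mapsto\bar\E_w\Big[f(z_\tau)\Big(\phi(\omega_\tau)-\int\phi\,\dd\bar\pi_\tau(z_\tau)\Big)\Big]\]
is continuous. It vanishes at $e^n(y_{p(\tau)})$ almost surely, by the definition of $\pi^n_\tau$ and because $x_\tau$ determines $y_{p(\tau)}$. So it vanishes on $W_{p(\tau)}$.

(c) \emph{For $\tau\geq1$ and $w\in W_\tau$, we have $Q(w)\leq V(z(w))$.} Take $\psi_n(w)=Q(w)-V(z(w))-\epsilon_n$, and let $G=\{y\in Y_\tau\mid\psi_n(e^n(y))>0\}$. If $\PP^n(G)>0$, then $F=\{x\mid\beta^n_\tau(x)(G_x)>0\}$ has positive probability. At each $x\in F$, let the player use $\beta^n_\tau(x)$ conditioned on $G_x$, and let her follow $\beta^n$ everywhere else. Given $F$, this gains more than $\epsilon_n$, a contradiction. So $\PP^n(G)=0$.

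\medskip\noindent\emph{Step 4: The assessment.} Let $\alpha_\tau$ and $\pi_\tau$ be the restrictions of $\bar\alpha_\tau$ and $\bar\pi_\tau$ to $Z_\tau$. Every $z\in Z_\tau$ equals $z(w)$ for some $w\in W_\tau$, so by (a) these kernels have the required supports.

Disintegrate $\bar k_\tau(w)$ with respect to the signal into a Borel kernel $\bar k_\tau(w,s)$. The chain of Step 2 then draws $s$ from $\sigma_\tau(h)$ and $z_\tau$ from $\bar k_\tau(w,s)$. If $(y(w),s)\in X^*_\tau$, the fiber $\{z\in Z_\tau\mid x(z)=(y(w),s)\}$ is nonempty. Define $k_\tau(w,s)$ by keeping the mass that $\bar k_\tau(w,s)$ puts on this fiber, and moving the rest to a point of the fiber selected in a Borel way. By (a), for each $w\in W_t$, almost surely under $\bar\PP_w$ no mass is ever moved. Hence $\PP_w=\bar\PP_w$, and (b) gives (B).

For (C), fix $z\in Z_\tau$ and choose $z^n\in Z^n_\tau$ converging to $z$. The set $F^n$ of all $x$ with $e^n(x)$ within $1/n$ of $z^n$ has positive probability. The distribution over plays given $F^n$ is an average of those under $\int\bar\PP_w\,\bar\alpha_\tau(z')(\dd w)$, over points $z'$ within $1/n$ of $z^n$. By continuity, it converges to the distribution over plays under $\PP_z$. States in $W_t$ are treated in the same way. For $t=0$, this says that $\PP^n$ converges to the distribution over plays of the assessment. By Lemma \ref{payoff}, that is the distribution induced by $m$.

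\medskip\noindent\emph{Step 5: Sequential rationality.} We adapt the one-shot deviation argument. Fix $z\in Z_\tau$, the player $i=N(\tau)$, and a continuation strategy $\gamma$, which may use private randomization. Let $\gamma^l$ use $\gamma$ at her first $l$ moves from $\tau$ on and follow the assessment afterwards. While using $\gamma$, she keeps track of a state. She updates it by $k$ after each signal. After playing $a$ in state $z'$, she moves to $j(z',a)$, where $j$ is a Borel right inverse of $w\mapsto(z(w),a(w))$.

We claim that at each of her moves, conditional on everything she has seen and drawn since $z$, the distribution of $\omega$ is $\pi(z')$, where $z'$ is her current state. This holds at $\tau$. If it holds at some move, it still holds after she acts, since her action uses only her own record and private randomization. Until her next move, the process therefore follows $\PP_{w'}$, where $w'$ is her new state. Her next state determines her next signal, so (B) gives the claim at that move.

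Let $z'$ and $w'$ now be her states before and after her $l$th move. By the claim, $\gamma^l$ yields $\E\,Q(w')$ and $\gamma^{l-1}$ yields $\E\,V(z')$. By (c), the former is at most the latter. So no $\gamma^l$ yields more than $\gamma^0$, which yields $V(z)$. If she moves finitely often, some $\gamma^l$ equals $\gamma$. Otherwise, the payoff of $\gamma^l$ converges to that of $\gamma$ by the uniform continuity of $v_i$. This proves (R). The last assertion of the theorem follows from Theorem \ref{perfect}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{noise}]
Take the assessment just constructed. Step 5, started right after a move, shows that $Q(w)$ is the highest payoff attainable after playing $a(w)$ with the belief $\pi(z(w))$. So $Q(w)$ depends only on $(z(w),a(w))$. Call $a(w)$ \emph{optimal} at $z(w)$ if $Q(w)=V(z(w))$. By (c), $\alpha_\tau(z)$ almost surely prescribes an optimal action. By continuity of $Q$ and $V$, an optimal action can also be selected as a Borel function of $z$.

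Fix a Borel injection of $W_\tau$ into the Cantor set, and call the image of $w$ its \emph{code}. At a possible information set, a player computes states from her private history as follows. She obtains a state $z_\tau$ over her current information set $x_\tau$, and a proposal $\hat w_\tau$ with $z(\hat w_\tau)=z_\tau$, as Borel functions of $(w_{p(\tau)},s_\tau,u_\tau)$. These functions are chosen so that, for uniform $u_\tau$, the pair is distributed according to $k_\tau$ and $\alpha_\tau$. There is one exception, which has probability zero: if $u_\tau$ is the code of some $w$ with $x(z(w))=x_\tau$, then $(z_\tau,\hat w_\tau)=(z(w),w)$. Her strategy is to play $a(\hat w_\tau)$ if this action is optimal at $z_\tau$, and the selected optimal action otherwise. After any action $a$, her state is $\hat w_\tau$ if $a=a(\hat w_\tau)$, and $j(z_\tau,a)$ otherwise. At impossible information sets, use any pure strategy.

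From any possible history on, later states follow $k$ and $\alpha$ almost surely. In particular, the distribution over plays is the required one. Call a belief over histories of the noisy extension \emph{suitable} if nature's move and the others' computed states have distribution $\pi_\tau(z_\tau)$ under it. By Step 5, the strategy is optimal for every suitable belief. A suitable belief always exists, and can be chosen in a Borel way. Draw $\omega$ from $\pi_\tau(z_\tau)$. Give the player whose state is $w_t$ the private history $y(w_t)$, let $u_t$ be the code of $w_t$, and set her earlier numbers to zero.

Now define beliefs recursively. Take a jointly Borel version of the Bayesian update of the player's previous belief and action, or of the prior at her first move. Use it wherever it is suitable, and use the belief just described elsewhere. If the previous belief was suitable, the computed states follow $\PP_w$, where $w$ is her state after her previous move. The number $u_\tau$ is independent of $(\omega_\tau,s_\tau)$, while $z_\tau$ is a function of $(s_\tau,u_\tau)$ that determines $s_\tau$. So $\omega_\tau$ has the same conditional distribution given $(s_\tau,u_\tau)$ as given $z_\tau$. By (B), the Bayesian update is almost surely suitable.
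\end{proof}

\end{document}
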